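\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}

\title{A Short Proof of the Product Bound on the Smallest Eigenvalue
of Distance-Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Consider a distance-regular graph $\Gamma$ of diameter $D\ge3$ whose
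eigenvalues are $\theta_0>\cdots>\theta_D$, and write $u_0,\ldots,u_D$
for the standard sequence of $\theta_1$.
Hong, Hu and Lv recently settled a problem of Lv and Koolen by showing
that $-\theta_D\le\prod_{i=2}^D(1-u_i)/(u_1-u_i)$, with equality
exactly when $\Gamma$ is $Q$-polynomial for $\theta_1$.
Their argument rests on a theorem of Micchelli and Willoughby and,
for the equality case, on a path expansion of cofactors.
We give a short proof of the whole statement that needs neither.
One application of the Cauchy--Schwarz inequality shows that Schur
multiplication by the normalized idempotent of $\theta_1$ dominates a
tridiagonal operator, for which the product formula is an identity.
Comparing the eigenvalues of the two operators gives the bound and
its equality case together.
\end{abstract}

\section{Introduction}

In what follows, $\Gamma$ is a distance-regular graph of diameter
$D\ge3$. We write $k$ for its valency, $c_i,a_i,b_i$ for its
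intersection numbers and $k=\theta_0>\theta_1>\cdots>\theta_D$ for its
distinct eigenvalues, and we set
\[
 b\coloneqq\frac{b_1}{\theta_1+1}.
\]

Several results relate $b$ to the smallest eigenvalue.
An inequality of Koolen, Park and Yu \cite[Theorem~3.6]{KPY} gives
$-\theta_D>b+1$. In the other direction, Koolen and Park
\cite[Corollary~16]{KP} obtained $-\theta_3<(b+1)^2$ for Shilla graphs.
The problem of bounding $-\theta_D$ by a function of $b$ and $D$ in
general was posed by Lv and Koolen \cite[Problem~1]{LK}.
Hong, Hu and Lv \cite{HHL} solved it by means of the theorem below,
and the purpose of this paper is to give a simpler proof of that theorem.

\begin{theorem}[{\cite[Theorem~1.1]{HHL}}]\label{thm:main}
Suppose that $\Gamma$ is distance-regular of diameter $D\ge3$.
Denote by $u_0,\ldots,u_D$ and $E_1$ the standard sequence and the
primitive idempotent of its second largest eigenvalue $\theta_1$.
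Then its smallest eigenvalue satisfies
\begin{equation}\label{eq:bound}
 -\theta_D\le\prod_{i=2}^D\frac{1-u_i}{u_1-u_i},
\end{equation}
and the two sides are equal precisely when $\Gamma$ is $Q$-polynomial
with respect to $E_1$.
\end{theorem}

The denominators are positive by Lemma~\ref{lem:monotone}.
The largest factor equals $b+1$, and this yields the answer to the
question of Lv and Koolen.

\begin{corollary}[{\cite[Corollary~1.2]{HHL}}]\label{cor:explicit}
Every distance-regular graph of diameter $D\ge3$ satisfies
$-\theta_D<(b+1)^{D-1}$.
\end{corollary}

\begin{remark}\label{rem:earlier}
\begin{enumerate}[label=(\roman*)]
\item In \cite{HHL}, inequality \eqref{eq:bound} is deduced from the
theorem of Micchelli and Willoughby \cite{MW} on spectral products of
a nonnegative symmetric matrix. The equality case requires a separate
strict version of it, which is proved there by expanding the adjugate
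over paths and applying interlacing and the Perron--Frobenius theorem
to each term. None of these steps is used here.
We keep from \cite{HHL} the Schur multiplication operator $T$ and the
idea of applying a polynomial of degree $D-1$ to the all-ones matrix.

\item The product identity for $Q$-polynomial schemes is due to
Kurihara and Nozaki \cite[Theorem~1.1]{KN}.
Nomura and Terwilliger \cite{NT} explained it by the vanishing of a
corner entry in the low powers of a tridiagonal matrix.
Lemma~\ref{lem:identity} is this observation in the form that we need,
and we include its proof.

\item The instance of the Cauchy--Schwarz inequality in
Lemma~\ref{lem:comparison} is the familiar comparison of an edge with
a weighted path; see Diaconis and Stroock \cite{DS} and Guattery,
Leighton and Miller \cite{GLM}. Ordering the vertices by an
eigenvector and replacing long edges by paths is likewise a known
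device from proofs of Cheeger's inequality (cf.\ \cite{Sp}).
Our contribution is to apply this comparison to the Krein parameters,
where it reduces Theorem~\ref{thm:main} to the identity in~(ii).
\end{enumerate}
\end{remark}

The proof writes $T=S+R$, where $S$ is tridiagonal on the primitive
idempotents, and $R$ is positive semidefinite and annihilates the
identity and adjacency matrices. Then \eqref{eq:bound} becomes an
equality if $u_2,\ldots,u_D$ are replaced by the corresponding
eigenvalues of $S$. Adding $R$ back increases the product unless $R=0$.

Notation and textbook facts are recalled in Section~2.
Theorem~\ref{thm:main} and Corollary~\ref{cor:explicit} are proved in
Section~3. Section~4, which the proofs do not use, computes $S$ for
the odd graph $O_4$.

\section{Preliminaries}

The facts on distance-regular graphs recalled here can be found in
\cite[Chapters~2 and~4]{BCN}.

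Let $n$ be the number of vertices of $\Gamma$, and let $k_i$ be the
number of vertices at distance $i$ from a given one.
We have $c_0=b_D=0$, $a_i+b_i+c_i=k$ and $k_ic_i=k_{i-1}b_{i-1}$.
The \emph{standard sequence} of $\theta_1$ is determined by $u_0=1$ and
\begin{equation}\label{eq:recurrence}
 c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta_1u_i\qquad(0\le i\le D).
\end{equation}
By the Sturm property of standard sequences
\cite[Corollary~4.1.2]{BCN}, it changes sign exactly once when zero
terms are ignored. This has the following well-known consequence.

\begin{lemma}\label{lem:monotone}
We have $1=u_0>u_1>\cdots>u_D$.
\end{lemma}

\begin{proof}
Rewrite \eqref{eq:recurrence} as
$b_j(u_j-u_{j+1})-c_j(u_{j-1}-u_j)=(k-\theta_1)u_j$.
Multiply by $k_j$ and sum, first over $j\le i$ and then over $j>i$.
Both sums telescope, giving
\begin{equation}\label{eq:partial}
 \frac{k_ib_i(u_i-u_{i+1})}{k-\theta_1}
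 =\sum_{j\le i}k_ju_j=-\sum_{j>i}k_ju_j\qquad(0\le i<D).
\end{equation}
As there is only one sign change, either $u_0,\ldots,u_i\ge0$ or
$u_{i+1},\ldots,u_D\le0$. Moreover $u_0=1$, and $u_D\ne0$ because
otherwise \eqref{eq:recurrence}, read backwards, would give $u_0=0$.
In both cases the common value in \eqref{eq:partial} is positive.
\end{proof}

Let $\cA$ be the real Bose--Mesner algebra of $\Gamma$, with inner
product $\langle X,Y\rangle\coloneqq\tr(XY)$. It has two orthogonal
bases: the distance matrices $A_0=I,A_1=A,A_2,\ldots,A_D$, and the
primitive idempotents $E_0,\ldots,E_D$, of ranks $m_0,\ldots,m_D$.
With $J$ the all-ones matrix,
\[
 I=\sum_{j=0}^DE_j,\qquad
 A=\sum_{j=0}^D\theta_jE_j,\qquad
 nE_0=J=\sum_{i=0}^DA_i,\qquad
 \frac n{m_1}E_1=\sum_{i=0}^Du_iA_i.
\]
We put
\[
 \cW\coloneqq\Span\{A_2,\ldots,A_D\}=\{I,A\}^\perp .
\]

Let $\circ$ denote the entrywise (Schur) product, and define
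$T\colon\cA\to\cA$ by $T(X)\coloneqq(n/m_1)E_1\circ X$.
Then $T(A_i)=u_iA_i$. Hence $T$ is self-adjoint, $T(I)=I$,
$T(A)=u_1A$, and the eigenvalues of $T$ on $\cW$ are $u_2,\ldots,u_D$.
The Krein conditions \cite[Theorem~2.3.2]{BCN} state that each
$E_i\circ E_j$ is a nonnegative combination of $E_0,\ldots,E_D$, so
\begin{equation}\label{eq:krein}
 w_{hj}\coloneqq\langle E_h,T(E_j)\rangle=w_{jh}\ge0
 \qquad(0\le h,j\le D).
\end{equation}
For any operator $S$ on $\cA$, the coefficient of $E_h$ in $S(E_j)$ is
$\langle E_h,S(E_j)\rangle/m_h$.
The graph $\Gamma$ is \emph{$Q$-polynomial with respect to $E_1$} when,
for some ordering of the primitive idempotents that begins with
$E_0,E_1$, the matrix of $T$ is irreducible tridiagonal. Here
irreducible means that no entry next to the diagonal is zero.

Finally, we need Weyl's monotonicity theorem \cite[Section~4.3]{HJ}:
if a positive semidefinite operator is subtracted from a self-adjoint
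operator, then for each $i$ the $i$th largest eigenvalue does not increase.

\section{Proof of the main results}

We begin with the tridiagonal case, where the product formula is exact.
Note that a self-adjoint operator on $\cA$ having $I$ and $A$ as
eigenvectors maps $\cW$ into itself.

\begin{lemma}\label{lem:identity}
Let $S$ be a self-adjoint operator on $\cA$ with $S(I)=I$ and
$S(A)=u_1A$, whose eigenvalues $v_2,\ldots,v_D$ on $\cW$ are less than
$u_1$. If $S$ is tridiagonal for an ordering of the primitive
idempotents that begins with $E_0$ and ends with $E_h$, then
\[
 -\theta_h=\prod_{i=2}^D\frac{1-v_i}{u_1-v_i}.
\]
\end{lemma}

\begin{proof}
Put $g(t)\coloneqq\prod_{i=2}^D(t-v_i)$. Then $g(S)$ vanishes on
$\cW$, which contains $J-I-A$. Therefore
\[
 g(S)(nE_0)=g(S)(J)=g(1)I+g(u_1)A
 =\sum_{j=0}^D\bigl(g(1)+g(u_1)\theta_j\bigr)E_j.
\]
Since $S$ is tridiagonal and $\deg g=D-1$, the left side is a
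combination of the first $D$ idempotents of the ordering.
The last one, $E_h$, thus has coefficient $g(1)+g(u_1)\theta_h=0$.
\end{proof}

The next lemma reduces the general case to the tridiagonal one.

\begin{lemma}\label{lem:comparison}
There is a positive semidefinite operator $R$ on $\cA$ such that
$R(I)=R(A)=0$ and $T-R$ is tridiagonal for the ordering
$E_0,E_1,\ldots,E_D$.
\end{lemma}

\begin{proof}
For $0\le h<j\le D$ and $X=\sum_{\ell=0}^Dx_\ell E_\ell$, put
\[
 \Phi_{hj}(X)\coloneqq
 (\theta_h-\theta_j)\sum_{\ell=h}^{j-1}
 \frac{(x_\ell-x_{\ell+1})^2}{\theta_\ell-\theta_{\ell+1}}
 -(x_h-x_j)^2.
\]
The gaps $\theta_\ell-\theta_{\ell+1}$ are positive with sum
$\theta_h-\theta_j$, and the differences $x_\ell-x_{\ell+1}$ have sum
$x_h-x_j$. So $\Phi_{hj}(X)\ge0$ by the Cauchy--Schwarz inequality.
Substituting $x_\ell=1$ and $x_\ell=\theta_\ell$ shows that
$\Phi_{hj}(I)=\Phi_{hj}(A)=0$.

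Let $R$ be the self-adjoint operator with quadratic form
\[
 \langle X,R(X)\rangle=\sum_{h<j}w_{hj}\Phi_{hj}(X).
\]
By \eqref{eq:krein}, $R$ is positive semidefinite. Its form vanishes at
$I$ and $A$, and hence $R(I)=R(A)=0$.
If $j\ge h+2$, then the monomial $x_hx_j$ occurs only in $\Phi_{hj}$,
where it has coefficient $2$. Thus
$\langle E_h,R(E_j)\rangle=w_{hj}=\langle E_h,T(E_j)\rangle$ for
$j\ge h+2$, and the self-adjoint operator $T-R$ is tridiagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$ from Lemma~\ref{lem:comparison} and put $S\coloneqq T-R$, so
that $S(I)=I$ and $S(A)=u_1A$. Let $v_2\ge\cdots\ge v_D$ be the
eigenvalues of $S$ on $\cW$. Weyl's monotonicity theorem on $\cW$ and
Lemma~\ref{lem:monotone} give $v_i\le u_i<u_1<1$ for $2\le i\le D$.
By Lemma~\ref{lem:identity},
\begin{equation}\label{eq:chain}
 -\theta_D
 =\prod_{i=2}^D\left(1+\frac{1-u_1}{u_1-v_i}\right)
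 \le\prod_{i=2}^D\left(1+\frac{1-u_1}{u_1-u_i}\right)
 =\prod_{i=2}^D\frac{1-u_i}{u_1-u_i}.
\end{equation}
This is \eqref{eq:bound}.

If \eqref{eq:chain} is an equality, then $v_i=u_i$ for all $i$, so
$\tr R=\tr T-\tr S=0$. As $R$ is positive semidefinite, $R=0$, and $T=S$
is tridiagonal for the ordering $E_0,\ldots,E_D$.
It is also irreducible. Indeed, if $w_{\ell,\ell+1}=0$ for some
$\ell<D$, then $\Span\{E_0,\ldots,E_\ell\}$ would be a proper
$T$-invariant subspace containing $J$. This is impossible: the $u_i$
are distinct, so the matrices $T^s(J)=\sum_iu_i^sA_i$ with
$0\le s\le D$ span $\cA$.
Hence $\Gamma$ is $Q$-polynomial with respect to $E_1$.

For the converse, let $E_h$ be the last idempotent of a $Q$-polynomial
ordering that begins with $E_0,E_1$. By Lemma~\ref{lem:identity},
applied to $T$ itself, the right side of \eqref{eq:bound} is $-\theta_h$.
Since $-\theta_h\le-\theta_D$, inequality \eqref{eq:bound} is an equality.
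\end{proof}

The corollary is deduced as in \cite{HHL}.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Since $k_1u_1=\theta_1$, the cases $i=0$ and $i=1$ of
\eqref{eq:partial} read
\[
 k(1-u_1)=k-\theta_1,\qquad
 kb_1(u_1-u_2)=(k-\theta_1)(1+\theta_1).
\]
Thus $(1-u_1)/(u_1-u_2)=b$. In the second product of \eqref{eq:chain},
the factor with $i=2$ is therefore $b+1$, and the other $D-2\ge1$
factors are strictly smaller by Lemma~\ref{lem:monotone}.
\end{proof}

\section{An example of strictness in diameter three}

The operator $S$ in the proof can be computed from the spectrum of
$\Gamma$, without the Krein parameters.
Put $s_{hj}\coloneqq\langle E_h,S(E_j)\rangle$.
The relations $S(I)=I$ and $S(A)=u_1A$ give $\sum_js_{hj}=m_h$ and
$\sum_js_{hj}(\theta_h-\theta_j)=(1-u_1)m_h\theta_h$.
Sum the latter over $h\le\ell$. As $(s_{hj})$ is symmetric and
tridiagonal, all terms on the left but one cancel, and
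\begin{equation}\label{eq:entries}
 s_{\ell,\ell+1}
 =\frac{1-u_1}{\theta_\ell-\theta_{\ell+1}}\sum_{h=0}^{\ell}m_h\theta_h
 \qquad(0\le\ell<D).
\end{equation}
The row sums then determine the diagonal.

\begin{example}[The odd graph $O_4$]
This graph is used in \cite[Example~4.2]{HHL} to show that
\eqref{eq:bound} can be strict. Its eigenvalues $4,2,-1,-3$ have
multiplicities $1,14,14,6$, and $(u_0,u_1,u_2,u_3)=(1,1/2,0,-1/6)$.
By \eqref{eq:entries}, $(s_{01},s_{12},s_{23})=(1,16/3,9/2)$, so the
matrix of $S$ in the basis $E_0,\ldots,E_3$ is
\[
 \begin{pmatrix}
 0&1&0&0\\
 1/14&23/42&8/21&0\\
 0&8/21&25/84&9/28\\
 0&0&3/4&1/4
 \end{pmatrix}.
\]
Its eigenvalues are $1$, $1/2$, $v_2=-1/14$ and $v_3=-1/3$.
Thus $v_2<u_2$ and $v_3<u_3$, and \eqref{eq:chain} becomes
\[
 -\theta_3=3=\frac{15}8\cdot\frac85<2\cdot\frac74=\frac72.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BCN}
A.~E. Brouwer, A.~M. Cohen and A.~Neumaier,
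\emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{DS}
P.~Diaconis and D.~Stroock,
Geometric bounds for eigenvalues of Markov chains,
\emph{Ann. Appl. Probab.} 1 (1991), 36--61.

\bibitem{GLM}
S.~Guattery, T.~Leighton and G.~L. Miller,
The path resistance method for bounding the smallest nontrivial
eigenvalue of a Laplacian, ICASE Report 97-51, 1997.

\bibitem{HHL}
Z.-M. Hong, F.-T. Hu and C.~Lv,
Resolving a problem of Lv and Koolen on the smallest eigenvalue of
distance-regular graphs, arXiv:2610.37010, 2026.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson,
\emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{KP}
J.~H. Koolen and J.~Park,
Shilla distance-regular graphs,
\emph{European J. Combin.} 31 (2010), 2064--2073.

\bibitem{KPY}
J.~H. Koolen, J.~Park and H.~Yu,
An inequality involving the second largest and smallest eigenvalue of
a distance-regular graph,
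\emph{Linear Algebra Appl.} 434 (2011), 2404--2412.

\bibitem{KN}
H.~Kurihara and H.~Nozaki,
A characterization of $Q$-polynomial association schemes,
\emph{J. Combin. Theory Ser. A} 119 (2012), 57--62; arXiv:1007.0473.

\bibitem{LK}
C.~Lv and J.~H. Koolen,
On the characterization of geometric distance-regular graphs,
arXiv:2601.10330, 2026.

\bibitem{MW}
C.~A. Micchelli and R.~A. Willoughby,
On functions which preserve the class of Stieltjes matrices,
\emph{Linear Algebra Appl.} 23 (1979), 141--156.

\bibitem{NT}
K.~Nomura and P.~Terwilliger,
Tridiagonal matrices with nonnegative entries,
\emph{Linear Algebra Appl.} 434 (2011), 2527--2538; arXiv:1010.1305.

\bibitem{Sp}
D.~A. Spielman,
\emph{Spectral Graph Theory}, lecture notes, Yale University.

\end{thebibliography}

\end{document}
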